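\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage[noend,ruled,noline,linesnumbered]{algorithm2e}
\DontPrintSemicolon
\SetAlgorithmName{Mechanism}{Mechanism}{List of Mechanisms}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}

\newcommand{\Y}{\mathbb{Y}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CFA}{\textsc{CFA}}

\title{Strategyproof Regression with Advice:\\ A Short Proof of the Optimal Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A learner whose labels come from self-interested agents must give up some accuracy to keep them truthful, and advice about the best fit can recover part of this loss. For constant functions with the absolute loss, Balkanski and Zhu showed that a deterministic strategyproof mechanism can be $1+\gamma$ consistent and $1+4/\gamma$ robust, for any $\gamma\in(0,2]$. They also showed that this tradeoff is optimal for the constants in $(-\infty,T]$ when $T$ is large.

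We give a short, self-contained proof of both statements. For the lower bound, we run the mechanism on one instance with two label values and then use its own output as a label. This replaces the nested inductions of the original proof by two cases. The argument applies to every class of at least two constants, including the whole real line, and gives the exact bound $1+4/\gamma$ already for two agents.
\end{abstract}

\section{Introduction}

When the people who supply training labels also care about the fitted model, minimizing the empirical risk invites them to lie. This happens even when the model is a single number. An agent who owns several labels can pull the overall median toward her own median by reporting that value for all of them. \citet{dekel2010} showed that deterministic mechanisms that prevent such manipulation lose exactly a factor of $3$. \citet{bz2025} determined how much of this factor can be recovered with untrusted advice. This paper gives a simpler proof of their theorem.

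\paragraph{The model.}
Each of $n$ agents privately holds some labels from a set $\Y\subseteq\RR$. A mechanism receives their reports, together with a guess of the best constant, and chooses a constant in $\Y$. Each agent wants a small absolute loss on her own labels, while the learner wants a small absolute loss on all labels. Consistency is the approximation ratio when the guess is right, and robustness is the ratio when the guess is arbitrary. Section~\ref{sec:prelims} gives the definitions.

\paragraph{Our results.}
We prove the main regression theorem of \citet{bz2025}, the first theorem of their introduction, in the following stronger form. Their separate results on classification are not treated here.

\begin{theorem*}
Let $\Y\subseteq\RR$ and $\gamma\in(0,2]$. The constant functions with values in $\Y$ admit a deterministic strategyproof mechanism with consistency $1+\gamma$ and robustness $1+4/\gamma$. Conversely, if $|\Y|\ge2$ and $n\ge2$, then every deterministic strategyproof mechanism with consistency $1+\gamma$ has robustness at least $1+4/\gamma$. If all agents must hold equally many labels, its robustness is still at least $1+4/\gamma-O(1/(\gamma^2n))$.
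\end{theorem*}

The choice $\Y=(-\infty,T]$ gives the lower bound of \cite{bz2025}, and needs no condition on $T$ or rationality of $\gamma$. The choice $\Y=\RR$ shows that their mechanism is also optimal for the class of all constant functions, which their lower bound does not cover.

The difficulty in the lower bound is that, on an instance with labels $0$ and $1$, a mechanism may output neither of them. The proof in \cite{bz2025} makes this freedom negligible by stretching the instance. It first confines the output below $1-\delta$. It then raises the positive labels to $T$ in small increments, with one induction over increments, another over agents, and three ranges of outputs to exclude at each step. A third induction leads to an instance that violates robustness, and uses the endpoint $T$ to keep the output from overshooting.

Our proof never locates the output. If the output $a$ differs from the advice, we give the agents who disagree with the advice a bare majority of labels \emph{equal to $a$}. Strategyproofness keeps the output at $a$, and consistency fails whatever $a$ is, because its distance from the advice cancels in the ratio. If the output equals the advice, the same step applied to the remaining agents bounds the robustness. We also shorten the upper bound by deriving consistency and robustness together from one comparison of personal risks.

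\paragraph{Related work.}
The mechanism that we analyze is due to \citet{bz2025}, whose proof of the tradeoff is the only earlier one that we know. It combines the median of medians of \citet{dekel2010} with phantom points in the sense of \citet{moulin1980}, placed at the advice as in \citet{agrawal2022}. \citet{huang2026} recently obtained tight bounds for a different regression model, with squared error, one label per agent, and no advice.

The ingredients of our lower bound are known. Label sets with a bare majority appear in \cite{dekel2010,bz2025} and in the lower bound of \citet{meir2008} for two classifiers, where no intermediate output exists. Lemma~\ref{lem:stay} is a case of the standard monotonicity of strategyproof rules~\cite{muller1977}, and \citet{yan2020} use a form of it for agents with several locations. Moving an agent onto the output is the device behind the deterministic maximum-cost lower bound of \citet{procaccia2013}. Our contribution is to observe that this device, applied with bare majorities, makes an arbitrary set of outputs as easy to handle as two.

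Lemma~\ref{lem:ratio} is a standard estimate in metric distortion; see \citet{anshelevich2018}. In that setting, where the restriction is ordinal information rather than incentives, \citet{berger2024} obtained the same consistency-robustness curve, with a lower bound that uses two candidates. We prove both lemmas below and rely on no result from these papers.

\section{Preliminaries}\label{sec:prelims}

We identify a constant function with its value $a\in\Y$ and omit the input points, which do not affect its loss. Agent $i\in[n]$ holds a multiset $S_i$ of $m_i\ge1$ labels in $\Y$. The sizes $m_i$ are public and the labels are private. An instance is a tuple $S=(S_1,\dots,S_n)$, and the \emph{weight} of agent $i$ is $w_i=m_i/\sum_jm_j$. The personal and global risks of $a$ are
\[
R_i(a)=\frac1{m_i}\sum_{y\in S_i}|a-y|
\qquad\text{and}\qquad
R(a)=\sum_{i=1}^n w_iR_i(a).
\]
An average absolute loss is convex on $\RR$, and its minimizers are the medians of the labels. In particular, some label is a minimizer, and a value taken by a strict majority of the labels is the only minimizer. Convexity also gives the following.

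\begin{observation}\label{obs:between}
If $b$ is a median of $S_i$ and $a$ lies weakly between $b$ and $c$, then $R_i(a)\le R_i(c)$.
\end{observation}

\paragraph{Strategyproofness.}
A deterministic mechanism maps an instance $S$ and advice $\tilde a\in\Y$ to a constant $\M(S,\tilde a)\in\Y$. It is \emph{strategyproof} if, for every $S$ and $\tilde a$, no agent $i$ can obtain an output of smaller personal risk by reporting $m_i$ other labels from $\Y$ in place of $S_i$. All mechanisms below are deterministic.

\paragraph{Consistency and robustness.}
A mechanism is \emph{$\alpha$ consistent} if $R(\M(S,a^*))\le\alpha R(a^*)$ for every instance $S$ and every minimizer $a^*\in\Y$ of $R$. It is \emph{$\beta$ robust} if $R(\M(S,\tilde a))\le\beta R(a^*)$ for all such $S$ and $a^*$ and every $\tilde a\in\Y$. Throughout, we fix $\gamma\in(0,2]$ and put $q=\gamma/(2+\gamma)\in(0,1/2]$, so that
\begin{equation}\label{eq:q}
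1+\gamma=\frac{2}{1-q}-1
\qquad\text{and}\qquad
1+\frac4\gamma=\frac2q-1 .
\end{equation}

\section{The tradeoff for strategyproof regression}

We analyze the mechanism in Section~\ref{sec:upper} and prove the matching lower bound in Section~\ref{sec:lower}. Section~\ref{sec:linear} carries the lower bound over to homogeneous linear functions.

\subsection{The mechanism and its guarantees}\label{sec:upper}

\paragraph{Description of the mechanism.}
We write the Constant Fit with Advice mechanism (\CFA) of \cite{bz2025} as a weighted median.

\medskip
\begin{algorithm}[H]
\SetKwInOut{Input}{Input}
\Input{labels $S_1,\dots,S_n$, advice $\tilde a\in\Y$, parameter $q=\gamma/(2+\gamma)$}
$b_i\leftarrow$ the largest median of $S_i$, for each $i\in[n]$\;
$\mu\leftarrow$ the sum of a point mass $w_i$ at each $b_i$ and a point mass $1-2q$ at $\tilde a$\;
\Return the largest $a$ such that $\mu([a,\infty))\ge1-q$\;
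\caption{Constant Fit with Advice \cite{bz2025}}
\end{algorithm}
\medskip

The output $a$ is one of $b_1,\dots,b_n,\tilde a$, so it lies in $\Y$. Since $\mu$ has finite support and $a$ is maximal,
\begin{equation}\label{eq:median}
\mu([a,\infty))\ \ge\ 1-q\ >\ \mu((a,\infty)).
\end{equation}
The total mass is $2(1-q)$, so both closed half-lines with endpoint $a$ have mass at least $1-q$.

\paragraph{The analysis.}
These inequalities yield all three guarantees.

\begin{theorem}\label{thm:upper}
On every label set $\Y\subseteq\RR$, \CFA{} is a strategyproof mechanism with consistency $1+\gamma$ and robustness $1+4/\gamma$.
\end{theorem}

The one estimate that we need compares two constants through the weight of the agents who favor the first.

\begin{lemma}\label{lem:ratio}
If agents of total weight at least $p>0$ satisfy $R_i(a)\le R_i(c)$, then $R(a)\le(2/p-1)R(c)$.
\end{lemma}

\begin{proof}
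Let $d=|a-c|$. By the triangle inequality, $R_i(a)-R_i(c)\le d\le R_i(a)+R_i(c)$ for all $i$. Each agent in the hypothesis therefore has $R_i(c)\ge d/2$, so $R(c)\ge pd/2$. The other agents have total weight at most $1-p$, so
\[
R(a)-R(c)\le(1-p)d\le(2/p-2)R(c).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $a$ be the output on the true labels, and let $a'$ be the output after agent $i$ misreports. If $b_i<a$, the misreport cannot decrease $\mu([a,\infty))$, so $a'\ge a$ by \eqref{eq:median}. If $b_i>a$, it cannot increase $\mu((a,\infty))$, so $a'\le a$. In both cases, and trivially if $b_i=a$, the point $a$ lies between $b_i$ and $a'$. By Observation~\ref{obs:between}, the agent does not gain.

Now let $a^*$ minimize $R$. We may assume that $a\ne a^*$. Let $H$ be the closed half-line with endpoint $a$ that does not contain $a^*$. By Observation~\ref{obs:between}, every agent with $b_i\in H$ has $R_i(a)\le R_i(a^*)$. Since $\mu(H)\ge1-q$ and the advice has mass $1-2q$, these agents have total weight at least $q$. If $\tilde a=a^*$, the advice lies outside $H$, and their weight is at least $1-q$. Lemma~\ref{lem:ratio} and \eqref{eq:q} give the robustness and the consistency.
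\end{proof}

\subsection{The matching lower bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $|\Y|\ge2$, and let $\M$ be a strategyproof mechanism for $n\ge2$ agents that is $1+\gamma$ consistent and $\beta$ robust. Then $\beta\ge1+4/\gamma$. If $n\ge3$ and these properties are assumed only on instances with $m_1=\dots=m_n$, then
\[
\beta\ \ge\ 1+\frac4\gamma-\frac{2(1+2/\gamma)^2}{n}.
\]
\end{theorem}

Strategyproofness enters only through the next lemma.

\begin{lemma}\label{lem:stay}
Let $\M$ be strategyproof and let $\M(S,\tilde a)=a$. If some agents change their labels so that each of them has a strict majority of labels equal to $a$, then the output with advice $\tilde a$ is still $a$.
\end{lemma}

\begin{proof}
Change one agent at a time. With her new labels, $a$ is the only minimizer of her risk, and she can obtain it by reporting her old labels. She must therefore obtain it by reporting truthfully.
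\end{proof}

For an agent with $m$ labels, let $Z(z,z')$ consist of $\lfloor m/2\rfloor+1$ copies of $z'$, with all remaining labels equal to $z$. If every label of an instance is one of two distinct values $z,z'$, and a fraction $\theta>0$ of all labels equal $z'$, then
\begin{equation}\label{eq:two}
\frac{R(z')}{R(z)}=\frac{(1-\theta)|z-z'|}{\theta\,|z-z'|}=\frac1\theta-1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix sizes $m_1,\dots,m_n$ and a set $A$ of agents with total weight $p\in(q,1)$. We show that
\begin{equation}\label{eq:goal}
\beta\ge 2/p-1 .
\end{equation}
Multiply all sizes by a large integer $t$, which leaves the weights unchanged. Fix distinct $u,v\in\Y$, and use the advice $u$ throughout. Let $S$ be the instance in which the agents in $A$ have only the label $u$ and the other agents have only the label $v$. Put $a=\M(S,u)$.

\emph{Case 1: $a\ne u$.} Starting from $S$, give every agent outside $A$ the labels $Z(u,a)$. By Lemma~\ref{lem:stay}, the output is still $a$. Every label is now $u$ or $a$. The fraction $\theta_t$ of labels equal to $a$ does not depend on the value of $a$, and tends to $(1-p)/2$ as $t\to\infty$. For large $t$ we thus have $0<\theta_t<(1-q)/2$. Then $u$ has a strict majority, so the advice is correct. But \eqref{eq:two} and \eqref{eq:q} give
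\[
\frac{R(a)}{R(u)}=\frac1{\theta_t}-1>\frac2{1-q}-1=1+\gamma,
\]
which contradicts consistency. Hence the next case holds for all large $t$.

\emph{Case 2: $a=u$.} Starting from $S$, give every agent in $A$ the labels $Z(v,u)$. By Lemma~\ref{lem:stay}, the output is still $u$. Every label is now $u$ or $v$, and the fraction $\varphi_t$ of labels equal to $u$ tends to $p/2$. Robustness and \eqref{eq:two} give $\beta\ge R(u)/R(v)=1/\varphi_t-1$. Letting $t\to\infty$ proves \eqref{eq:goal}.

It remains to choose $p$. Every rational $p=r/s\in(q,1)$ is the weight of $A=\{1\}$ for the sizes $m_1=(n-1)r$ and $m_2=\dots=m_n=s-r$. Letting $p$ decrease to $q$ gives $\beta\ge2/q-1=1+4/\gamma$. With equal sizes and $n\ge3$, take $|A|=\lfloor qn\rfloor+1$. Then $q<p\le q+1/n<1$, and
\[
\beta\ \ge\ \frac{2}{q+1/n}-1\ \ge\ \frac2q-1-\frac{2}{q^2n}\ =\ 1+\frac4\gamma-\frac{2(1+2/\gamma)^2}{n}.\qedhere
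\]
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together prove the theorem of the introduction.

\subsection{Homogeneous linear functions}\label{sec:linear}

\citet{bz2025} also consider the functions $x\mapsto ax$, where each real label $y$ belongs to a public point $x\in\RR$ and has loss $|ax-y|$. They repeat their inductive argument to obtain a lower bound for slopes $a\le T$. That bound, and its analogue for unrestricted slopes, follow directly from Theorem~\ref{thm:lower}.

\begin{corollary}
Let $|\Y|\ge2$ and $n\ge2$. Every strategyproof mechanism for the class $\{x\mapsto ax:a\in\Y\}$ that is $1+\gamma$ consistent has robustness at least $1+4/\gamma$.
\end{corollary}

\begin{proof}
Restrict the mechanism to instances in which every point is $x=1$ and every label lies in $\Y$. The loss of the slope $a$ on the label $y$ is then $|a-y|$, so Theorem~\ref{thm:lower} applies.
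\end{proof}

\end{document}
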